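\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\BI}{\B_{I}}
\newcommand{\BqI}{\B^{I}}
\newcommand{\go}{G^{(0)}}
\newcommand{\gc}[1]{\Gamma_{c}(G;#1)}
\newcommand{\set}[1]{\{\,#1\,\}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}
\let\phi\varphi

\begin{document}

\title{An Elementary Proof of Exactness for Fell Bundle \cs-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\B$ be a Fell bundle over a locally compact Hausdorff groupoid
  $G$ with a Haar system, and let $A=\Gamma_{0}(\go;\B)$.  Ionescu and
  Williams proved that $G$ acts continuously on $\Prim A$ and that
  each invariant ideal $I$ of $A$ determines an exact sequence
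  \[
    0\longrightarrow\cs(G,\BI)\longrightarrow\cs(G,\B)
    \longrightarrow\cs(G,\BqI)\longrightarrow0.
  \]
  We give short proofs of both statements.  Exactness follows from a
  single formula for the norm of a section of the quotient bundle.  No
  form of the Disintegration Theorem is used, and no separability is
  required.
\end{abstract}

\maketitle

\section*{Introduction}

One of the most useful features of the full crossed product is that it
carries equivariant extensions to extensions.  Fell bundles over
groupoids provide a common setting for crossed products, groupoid
\cs-algebras and their twisted versions \cite[\S2]{MW}, and Ionescu
and Williams \cite{IW} showed that this feature survives there.  Given
a separable Fell bundle $p:\B\to G$, they construct an action of $G$
on the primitive ideal space of $A=\Gamma_{0}(\go;\B)$, attach a
subbundle $\BI$ and a quotient bundle $\BqI$ to each invariant ideal
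$I$, and prove that
\[
  0\longrightarrow\cs(G,\BI)\overset{\iota}{\longrightarrow}\cs(G,\B)
  \overset{q}{\longrightarrow}\cs(G,\BqI)\longrightarrow0
\]
is exact.  At each of the three terms their proof calls on the
Disintegration Theorem of Muhly and Williams \cite[Theorem~4.13]{MW}.
Buss, Holkar and Meyer \cite{BHM} have recently extended the result to
bundles that need not be separable or saturated.  They base it on a
universal property of $\cs(G,\B)$, which they establish by integrating
and disintegrating representations on Hilbert modules.

The purpose of this note is to obtain the sequence directly from the
definition of $\cs(G,\B)$.  That definition involves the so-called
$I$-norm, which we denote by $\|\cdot\|_{1}$ because the letter $I$ is
taken.  If $(e_{i})$ is an increasing approximate identity for the
ideal $I$, then a compactness argument gives
\begin{equation}
  \label{eq:intro}
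  \|q(f)\|_{1}=\lim_{i}\|(1-e_{i})^{1/2}f\|_{1}
  \qquad\text{for $f\in\gc\B$.}
\end{equation}
The sections on the right differ from $f$ by sections of $\BI$.  So a
representation that vanishes on $\gc\BI$ is dominated by
$\|q(\cdot)\|_{1}$, and this yields exactness in the middle.  The case
$q(f)=0$ of \eqref{eq:intro} yields the injectivity of $\iota$.

The method has precedents.  Over discrete groups it is standard to
work through the $\ell^{1}$-algebra; see \cite[\S3]{AA} and the
references there.  The closest earlier argument is that of Su and Yi
\cite[\S3]{SY}.  They use the same multipliers $(1-e_{i})^{1/2}$,
together with Dini's theorem, to identify $\cs(G,D)/\cs(G,J)$ with
$\cs(G,D/J)$ when $J$ is an ideal in a fixed coefficient algebra $D$
and $\go$ is compact.  What we add is that \eqref{eq:intro} holds for
every Fell bundle, although the norm is then only upper
semicontinuous, and that it suffices for the whole theorem.  The
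action and the bundles $\BI$ and $\BqI$ are those of \cite{IW}.  We
reprove what we need about them, so that no result of \cite{IW} is
assumed.  The proof of exactness itself is \S\ref{sec:exact}.

Throughout, $G$ is a locally compact Hausdorff groupoid with a Haar
system $\{\lambda^{u}\}$, and $\lambda_{u}$ is the image of
$\lambda^{u}$ under inversion.  Ideals in \cs-algebras are closed and
two-sided.  A product of subspaces means the closed linear span of the
products of their elements.

\section{Preliminaries}
\label{sec:prelim}

An \emph{upper semicontinuous Banach bundle} over $G$ is a continuous
open surjection $p:\B\to G$ with Banach space fibres $B(x)$, such that
the norm is upper semicontinuous, addition and scalar multiplication
are continuous, and $b_{j}\to0_{x}$ whenever $p(b_{j})\to x$ and
$\|b_{j}\|\to0$.  We use three standard facts; see
\cite[Appendix~A]{MW} and \cite[Proposition~1.3]{DG}.  The second is
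immediate from the axioms.
\begin{enumerate}
\item[(B1)] Each $b\in\B$ is a value of a section in the space
  $\gc\B$ of continuous compactly supported sections.
\item[(B2)] If $f$ is a continuous section through $b$ and
  $p(b_{j})\to p(b)$, then $b_{j}\to b$ if and only if
  $\|b_{j}-f(p(b_{j}))\|\to0$.
\item[(B3)] (Hofmann--Fell.)  Let $\Gamma$ be a vector space of
  sections of a family of Banach spaces indexed by $G$.  Suppose that
  its values are dense in each fibre and that $x\mapsto\|f(x)\|$ is
  upper semicontinuous for each $f\in\Gamma$.  Then exactly one
  topology makes the family an upper semicontinuous Banach bundle in
  which the members of $\Gamma$ are continuous.
\end{enumerate}

Such a bundle is a \emph{Fell bundle} if it has a continuous
associative bilinear multiplication $B(x)\times B(y)\to B(xy)$ and a
continuous conjugate linear involution $B(x)\to B(x^{-1})$, with
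$(bc)^{*}=c^{*}b^{*}$, satisfying two conditions.  First,
$A(u):=B(u)$ is a \cs-algebra for $u\in\go$.  Second, $B(x)$ is an
$A(r(x))$--$A(s(x))$ imprimitivity bimodule for the inner products
$bc^{*}$ and $b^{*}c$.  This is \cite[Definition~1.1]{MW} without the
separability hypotheses.  In particular,
$\|b\|^{2}=\|b^{*}b\|=\|bb^{*}\|$.  We have $\|bc\|\le\|b\|\|c\|$
because $c^{*}b^{*}bc\le\|b\|^{2}c^{*}c$.  We also have
$B(x)B(y)=B(xy)$, because
$B(xy)=B(x)B(x)^{*}B(xy)\subset B(x)B(y)$.

The space $\gc\B$ is a normed $*$-algebra with
\begin{gather*}
  f*g(x)=\int_{G}f(y)g(y^{-1}x)\,d\lambda^{r(x)}(y),\qquad
  f^{*}(x)=f(x^{-1})^{*},\\
  \|f\|_{1}=\sup_{u\in\go}\max\Bigl(\int_{G}\|f(x)\|\,d\lambda^{u}(x),
  \int_{G}\|f(x)\|\,d\lambda_{u}(x)\Bigr).
\end{gather*}
Call a $*$-representation $L$ of $\gc\B$ on a Hilbert space
\emph{contractive} if $\|L(f)\|\le\|f\|_{1}$ for all $f$.  Then
$\cs(G,\B)$ is the completion of $\gc\B$ with respect to
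\[
  \|f\|=\sup\set{\|L(f)\|:\text{$L$ is contractive}}.
\]
The supremum is unchanged if only nondegenerate $L$ are allowed.  This
is the definition given in \cite[\S1]{MW} and adopted in \cite{IW}.

The measure theory we need is the following form of regularity.
\begin{enumerate}
\item[(R)] Let $\mu$ be a Radon measure on $G$, let
  $\phi:G\to[0,\infty)$ be upper semicontinuous and zero off a compact
  set $K$, and let $t>\int\phi\,d\mu$.  Then there is a nonnegative
  $\psi\in C_{c}(G)$ with $\psi>\phi$ on $K$ and $\int\psi\,d\mu<t$.
\end{enumerate}
To see this, take $\chi\in C_{c}(G)$ with $\chi\ge\phi$ everywhere and
$\chi>0$ on $K$.  The integral of the lower semicontinuous function
$\chi-\phi$ is the supremum of the integrals of those
$\theta\in C_{c}(G)$ with $0\le\theta\le\chi-\phi$
\cite[Corollary~7.13]{Fol}.  So $\psi=(1+\epsilon)\chi-\theta$ works
for a suitable $\theta$ and a small $\epsilon>0$.

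\section{The Action on the Primitive Ideal Space}
\label{sec:action}

Fix a Fell bundle $p:\B\to G$ and put $A=\Gamma_{0}(\go;\B)$.  For an
ideal $J$ of $A$, let $J(u)$ be its image in $A(u)$.  The primitive
ideals of $A$ are the preimages of the primitive ideals of the fibres.
Each $P\in\Prim A$ comes from just one fibre $A(\sigma(P))$, and
$\sigma:\Prim A\to\go$ is continuous \cite[Proposition~C.5]{Wil}.

The Rieffel correspondence of $B(x)$ sends the kernel $N$ of a
representation of $A(s(x))$ to the kernel of the induced
representation, namely
\[
  h_{x}(N)=\set{a\in A(r(x)):\text{$b^{*}ac\in N$ for all
      $b,c\in B(x)$}}.
\]
It is an isomorphism of ideal lattices, it restricts to a bijection of
primitive ideal spaces, and $h_{x}(N)B(x)=B(x)N$
\cite[Theorem~3.22, Proposition~3.24 and Corollary~3.33]{RW}.  When
$\sigma(P)=s(x)$, let $x\cdot P\in\Prim A$ be the preimage of
$h_{x}(P(s(x)))$.  Thus
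\begin{equation}
  \label{eq:action}
  x\cdot P=\set{a\in A:\text{$b^{*}a(r(x))c\in P(s(x))$ for all
      $b,c\in B(x)$}}.
\end{equation}

\begin{prop}
  Formula \eqref{eq:action} defines a continuous action of $G$ on
  $\Prim A$.
\end{prop}

\begin{proof}
  Units act trivially, and $x\cdot(y\cdot P)=(xy)\cdot P$ follows from
  \eqref{eq:action} and $B(x)B(y)=B(xy)$.  The sets $\set{P:a\notin P}$
  form a basis for the topology of $\Prim A$.  So for each $a\in A$ we
  must show that $a\notin x\cdot P$ is an open condition on the pairs
  $(x,P)$ with $s(x)=\sigma(P)$.

  Suppose that $a\notin x_{0}\cdot P_{0}$.  By (B1), there are
  $f,g\in\gc\B$ such that $\xi(x):=f(x)^{*}a(r(x))g(x)$ satisfies
  $\xi(x_{0})\notin P_{0}(s(x_{0}))$.  Choose $d\in A$ with
  $d(s(x_{0}))=\xi(x_{0})$.  Then
  \[
    \|\xi(x)-d(s(x))\|<\|d+P\|
  \]
  holds at $(x_{0},P_{0})$.  The left side is upper semicontinuous in
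  $x$ and the right side is lower semicontinuous in $P$
  \cite[Lemma~A.30]{RW}, so the inequality holds nearby.  Since
  $\|d+P\|$ is the distance from $d(s(x))$ to $P(s(x))$, the
  inequality forces $\xi(x)\notin P(s(x))$.  Hence $a\notin x\cdot P$.
\end{proof}

\section{Invariant Ideals}

From now on $I$ is a \emph{$G$-invariant} ideal of $A$, which means
that the set of primitive ideals containing $I$ is invariant under
\eqref{eq:action}.

\subsection{The Subbundle and the Quotient Bundle}

By invariance, the ideals $h_{x}(I(s(x)))$ and $I(r(x))$ lie in the
same primitive ideals of $A(r(x))$.  They are therefore equal, and we
can define
\begin{equation}
  \label{eq:inv}
  B_{I}(x):=I(r(x))B(x)=B(x)I(s(x)).
\end{equation}
Let $B^{I}(x)$ be the Banach space $B(x)/B_{I}(x)$, and write $[b]$
for the class of $b$.  Let $\BI$ and $\BqI$ be the disjoint unions of
the $B_{I}(x)$ and of the $B^{I}(x)$.  For $f\in\gc\B$, put
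$q(f)(x)=[f(x)]$.  By \eqref{eq:inv}, the set $\BI$ is self-adjoint
and absorbs products with elements of $\B$ on either side.  Hence the
multiplication and involution restrict to $\BI$ and descend to $\BqI$.

The unitization of $A$ acts on each $B(x)$ by adjointable operators,
with $ab:=a(r(x))b$ for $a\in A$.  It acts on $\gc\B$ pointwise, and
$(af)*g=a(f*g)$.  Fix an increasing approximate identity $(e_{i})$ of
positive contractions in $I$, and set
\[
  a_{i}:=1-(1-e_{i})^{1/2}.
\]
Then $a_{i}\in I$ and $0\le a_{i}\le1$.  In particular, $a_{i}b\in\BI$
for every $b\in\B$.

\begin{lemma}
  \label{lem:fibre}
  For each $b\in\B$, the net $\|b-a_{i}b\|$ decreases to $\|[b]\|$.
  Moreover, $\|[b]\|^{2}=\|[bb^{*}]\|=\|[b^{*}b]\|$.
\end{lemma}

\begin{proof}
  Let $b\in B(x)$.  The net $\|b-a_{i}b\|^{2}=\|b^{*}(1-e_{i})b\|$ is
  decreasing.  It tends to $0$ if $b\in I(r(x))B(x)$, since then
  $e_{i}b\to b$.  For general $b$ and any $c\in B_{I}(x)$,
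  \[
    \|[b]\|\le\|b-a_{i}b\|\le\|b-c\|+\|c-a_{i}c\|.
  \]
  Taking the limit over $i$ and then the infimum over $c$ proves the
  first assertion.  Now pass to the limit in
  \[
    \|[bb^{*}]\|\le\|(1-a_{i})bb^{*}(1-a_{i})\|
    \le\|(1-a_{i})bb^{*}\|.
  \]
  The middle term is $\|b-a_{i}b\|^{2}$, so
  $\|[b]\|^{2}=\|[bb^{*}]\|$.  Since $\|[b^{*}]\|=\|[b]\|$, the last
  equality follows on replacing $b$ by $b^{*}$.
\end{proof}

In particular, $\BI=\set{b\in\B:b^{*}b\in I(s(p(b)))}$, which is how
$\BI$ is defined in \cite{IW}.

\begin{prop}
  \label{prop:bundles}
  With the relative topology, $\BI$ is a Fell bundle.  There is a
  unique topology making $\BqI$ a Fell bundle in which every $q(f)$ is
  continuous.  The sections $q(f)$ are $\|\cdot\|_{1}$-dense in
  $\gc\BqI$.
\end{prop}

\begin{proof}
  The fibres over a unit $u$ are the \cs-algebras $I(u)$ and
  $A(u)/I(u)$.  The algebraic identities and the positivity of the
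  inner products are inherited from $\B$, and by Lemma~\ref{lem:fibre}
  the inner products on $B^{I}(x)$ induce the quotient norm.  Fullness
  is clear for $B^{I}(x)$.  For $B_{I}(x)$ we have
  $B_{I}(x)B_{I}(x)^{*}=I(r(x))A(r(x))I(r(x))=I(r(x))$, and likewise
  on the other side.  Only the topological assertions remain.

  For $\BI$, all of these are inherited except the openness of the
  projection.  Let $U\subset\B$ be open, let $b\in U\cap B_{I}(x)$,
  and take $f\in\gc\B$ through $b$.  By Lemma~\ref{lem:fibre},
  $a_{i}b\in U$ for some $i$.  Then $(a_{i}f)^{-1}(U)$ is a
  neighborhood of $x$ contained in $p(U\cap\BI)$.

  For $\BqI$, the function $\|q(f)(x)\|=\inf_{i}\|(f-a_{i}f)(x)\|$ is
  upper semicontinuous, so (B3) supplies the topology.  By (B2), the
  map $b\mapsto[b]$ is continuous.  Conversely, suppose that
  $\beta_{j}\to[b]$ with $\beta_{j}\in B^{I}(x_{j})$.  Take
  $f\in\gc\B$ through $b$, and choose representatives $b_{j}$ of
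  $\beta_{j}$ with
  \[
    \|b_{j}-f(x_{j})\|\le2\|\beta_{j}-q(f)(x_{j})\|.
  \]
  Then $b_{j}\to b$ by (B2).  Since convergent nets lift, the
  continuity of multiplication and involution passes from $\B$ to
  $\BqI$.

  Density is the usual partition of unity argument.  Let
  $F\in\gc\BqI$ and $\epsilon>0$, and fix a nonnegative
  $\chi\in C_{c}(G)$ that is strictly positive on $\supp F$.  By (B1),
  the open sets $U_{f}=\set{x:\|F(x)-q(f)(x)\|<\epsilon\chi(x)}$ cover
  $\supp F$.  Choose a finite subcover $U_{f_{1}},\dots,U_{f_{n}}$ and
  nonnegative $\rho_{k}\in C_{c}(U_{f_{k}})$ whose sum is at most $1$
  and equals $1$ on $\supp F$.  Then $f=\sum_{k}\rho_{k}f_{k}$
  satisfies $\|F(x)-q(f)(x)\|\le\epsilon\chi(x)$ for all $x$.  Hence
  $\|F-q(f)\|_{1}\le\epsilon\|\chi\|_{1}$.
\end{proof}

\subsection{The Exact Sequence}
\label{sec:exact}

The map $q:\gc\B\to\gc\BqI$ is a $*$-homomorphism whose kernel is
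$\gc\BI$.  Neither $q$ nor the inclusion $\iota:\gc\BI\to\gc\B$
increases $\|\cdot\|_{1}$.  So both pull contractive representations
back to contractive representations, and both extend to the
\cs-completions.  The extensions satisfy $q\circ\iota=0$.  By
Proposition~\ref{prop:bundles}, $q:\cs(G,\B)\to\cs(G,\BqI)$ has dense
range and is therefore surjective.  The rest depends on
\eqref{eq:intro}, which we now prove.

\begin{lemma}
  \label{lem:key}
  If $f\in\gc\B$, then $\|f-a_{i}f\|_{1}\to\|q(f)\|_{1}$.
\end{lemma}

\begin{proof}
  The functions $\phi_{i}(x)=\|f(x)-a_{i}f(x)\|$ and
  $\phi(x)=\|q(f)(x)\|$ are upper semicontinuous and vanish off
  $K=\supp f$.  By Lemma~\ref{lem:fibre}, $\phi_{i}$ decreases
  pointwise to $\phi$.  In particular,
  $\|f-a_{i}f\|_{1}\ge\|q(f)\|_{1}$.

  Let $t>\|q(f)\|_{1}$ and $u\in r(K)$.  By (R), there is a
  nonnegative $\psi\in C_{c}(G)$ with $\psi>\phi$ on $K$ and
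  $\int\psi\,d\lambda^{u}<t$.  The compact sets
  $\set{x\in K:\phi_{i}(x)\ge\psi(x)}$ decrease and have empty
  intersection, so they are empty from some index $i_{u}$ on.  By the
  continuity of the Haar system, $u$ has a neighborhood $V_{u}$ such
  that
  \[
    \int_{G}\phi_{i}\,d\lambda^{v}\le\int_{G}\psi\,d\lambda^{v}<t
    \qquad\text{for $v\in V_{u}$ and $i\ge i_{u}$.}
  \]
  Finitely many $V_{u}$ cover $r(K)$, and the left side is zero for
  $v\notin r(K)$.  Thus $\sup_{v}\int\phi_{i}\,d\lambda^{v}\le t$
  eventually.  The same argument applies with $\lambda_{v}$ and $s(K)$
  in place of $\lambda^{v}$ and $r(K)$.  Hence
  $\|f-a_{i}f\|_{1}\le t$ eventually.
\end{proof}

With this in hand, the textbook method of extending a representation
from an ideal of a \cs-algebra applies to $\gc\BI$.

\begin{lemma}
  \label{lem:iota}
  The map $\iota:\cs(G,\BI)\to\cs(G,\B)$ is isometric.
\end{lemma}

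\begin{proof}
  It suffices to extend each nondegenerate contractive representation
  $L$ of $\gc\BI$ to a contractive representation of $\gc\B$.  Let
  $f\in\gc\B$.  The operators $L(a_{i}f)$ have norm at most
  $\|f\|_{1}$.  If $g\in\gc\BI$, then $q(f*g)=0$, and
  Lemma~\ref{lem:key} gives
  \[
    L(a_{i}f)L(g)=L(a_{i}(f*g))\longrightarrow L(f*g).
  \]
  Since $L$ is nondegenerate, $L(a_{i}f)$ converges strongly to an
  operator $\bar L(f)$ of norm at most $\|f\|_{1}$, and this operator
  is determined by the identities $\bar L(f)L(g)=L(f*g)$.  These show
  that $\bar L$ is a homomorphism extending $L$.  It preserves
  adjoints because, for $g,k\in\gc\BI$,
  \[
    L(k)^{*}\bar L(f)L(g)=L(k^{*}*f*g)
    =\bigl(\bar L(f^{*})L(k)\bigr)^{*}L(g).\qedhere
  \]
\end{proof}

\begin{thm}
  \label{thm:main}
  Let $\B$ be a Fell bundle over a locally compact Hausdorff groupoid
  $G$ with a Haar system.  For every $G$-invariant ideal $I$ of
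  $\Gamma_{0}(\go;\B)$, the sequence of \cs-algebras
  \[
    0\longrightarrow\cs(G,\BI)\overset{\iota}{\longrightarrow}\cs(G,\B)
    \overset{q}{\longrightarrow}\cs(G,\BqI)\longrightarrow0
  \]
  is exact.
\end{thm}

\begin{proof}
  It remains to show that $\ker q$ lies in the range $E$ of $\iota$.
  Since $E$ is the closure of the ideal $\gc\BI$ of $\gc\B$, it is an
  ideal of $\cs(G,\B)$.  Let $L$ be a representation of $\cs(G,\B)$
  with kernel $E$.  For $f\in\gc\B$ we have $L(a_{i}f)=0$, so
  Lemma~\ref{lem:key} gives
  \[
    \|L(f)\|=\|L(f-a_{i}f)\|\le\|f-a_{i}f\|_{1}
    \longrightarrow\|q(f)\|_{1}.
  \]
  Thus $q(f)\mapsto L(f)$ is a well-defined,
  $\|\cdot\|_{1}$-decreasing $*$-representation of the dense
  $*$-subalgebra $q(\gc\B)$ of $\gc\BqI$.  It extends by continuity to
  a contractive representation of $\gc\BqI$, and hence to a
  representation $L'$ of $\cs(G,\BqI)$.  Then $L=L'\circ q$, so
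  $\ker q\subset\ker L=E$.
\end{proof}

\begin{remark}
  The fullness of the bimodules $B(x)$ was used only in
  \S\ref{sec:action}, in deriving \eqref{eq:inv}, and in checking that
  $B_{I}(x)$ and $B^{I}(x)$ are full.  The same proof therefore gives
  Theorem~\ref{thm:main} for unsaturated Fell bundles, provided that
  the second equality in \eqref{eq:inv} is taken as the definition of
  invariance.
\end{remark}

\end{document}
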